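\documentclass[11pt,letterpaper,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\allowdisplaybreaks

\def\eps{\varepsilon}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\d{\mathrm{d}}
\def\btheta{\boldsymbol{\theta}}
\def\bsigma{\boldsymbol{\sigma}}
\def\bzeta{\boldsymbol{\zeta}}
\def\bLambda{\boldsymbol{\Lambda}}
\def\X{\mathbf{X}}
\def\O{\mathbf{O}}
\def\A{\mathbf{A}}
\def\B{\mathbf{B}}
\def\a{\mathbf{a}}
\def\b{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\e{\mathbf{e}}
\def\g{\mathbf{g}}
\def\h{\mathbf{h}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\cG{\mathcal{G}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\cZ{\mathcal{Z}}
\def\GP{\operatorname{GP}}
\def\Law{\operatorname{Law}}
\def\Tr{\operatorname{Tr}}
\def\diag{\operatorname{diag}}
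\def\op{\mathrm{op}}
\def\Gibbs{\mathrm{Gibbs}}
\def\1{\mathbf{1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Short proofs for the orthogonally-invariant SK model]{Short proofs of the
mean-field limit and replica-symmetric free energy for the
orthogonally-invariant SK model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider diffusions and Gibbs measures on $\R^n$ whose interaction matrix has
Haar-distributed eigenvectors. Fan, Misiakiewicz, Wang, and Wen established a
dynamical mean-field limit for these diffusions. From its long-time behavior,
they deduced that the overlaps and free energy are replica-symmetric when the
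Langevin dynamics mix rapidly. We give short, self-contained proofs of both
theorems.

Our proof of replica symmetry does not use the mean-field dynamics. Mixing shows
that the empirical laws of replicas have limits, and two integrations by parts
on the orthogonal group identify them. No rate of mixing is required. The
dynamical limit is obtained by Picard iteration, after writing the covariance
equation in a form that preserves positivity.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\X=\O\bLambda\O^\top \in \R^{n\times n}$, where $\bLambda$ is diagonal and
$\O$ is a Haar orthogonal matrix. We study the diffusion
\begin{equation}\label{eq:dyn}
\d\btheta^t=[f(\btheta^t)+\X\btheta^t]\,\d t+\sqrt{2\gamma}\,\d\b^t,
\end{equation}
with $f$ acting on each coordinate, and the probability density
\begin{equation}\label{eq:gibbs}
\mu_\Gibbs(\bsigma)=\frac1\cZ\exp\Big(\frac12\bsigma^\top\X\bsigma
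-\sum_{i=1}^n U(\sigma_i)\Big),
\end{equation}
which is stationary for \eqref{eq:dyn} when $f=-U'$ and $\gamma=1$. When $\X$
is Gaussian, these are the soft-spin Sherrington-Kirkpatrick (S-K) dynamics and
Gibbs measure.

Fan, Misiakiewicz, Wang, and Wen \cite{FMWW} proved two main theorems about this
model. We give new proofs of both, under weaker hypotheses:
\begin{enumerate}[1.]
\item The empirical law of the sample paths of \eqref{eq:dyn} converges to the
law of a scalar equation with memory and Gaussian forcing, whose kernels are
determined by the free cumulants of the spectrum (Theorem~\ref{thm:dmft}).
\item If the dynamics approach \eqref{eq:gibbs} on a time scale independent of
$n$, then the overlaps, the empirical law of coordinates, and the free energy
have their replica-symmetric limits (Theorem~\ref{thm:rs}).
\end{enumerate}
In \cite{FMWW} the second theorem is deduced from the first. Here the two proofs
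share only an elementary conditioning lemma. Besides textbook probability, the
only result that we quote is the defining identity of the R-transform.

\subsection{Existing literature}
\emph{Dynamics.} For Gaussian $\X$, the mean-field limit is due to Sompolinsky
and Zippelius \cite{SZ}, with a proof by Ben Arous and Guionnet \cite{BG}. For
orthogonally-invariant $\X$ and discrete time, it was computed in \cite{OCW} and
proved for Approximate Message Passing (AMP) in \cite{Fan}. The argument of
\cite{FMWW} passes from \cite{Fan} to continuous time, following the strategy of
\cite{CCM}. Its main obstacle is that the map between kernels need not preserve
positive-semidefiniteness, and it introduces a projection to overcome this.

We use instead the orthogonal AMP of \cite{MP,RSF,Tak}.
Lemma~\ref{lem:haar} is a version of the conditioning argument of
\cite{Bol,RSF,Tak}, and starting an iteration at the fixed point of its state
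evolution goes back to Bolthausen \cite{Bol}. In discrete time, Liu and Ma
\cite{LM} reduced the AMP of \cite{Fan} to orthogonal AMP, using a decomposition
from \cite{DSL}. The function $N_\lambda$ of Section~\ref{sec:kernels} generates
their polynomials, and Lemma~\ref{lem:cov} is a continuous-time form of that
reduction.\\

\emph{Free energy.} The Ising version of \eqref{eq:gibbs} originates in
\cite{MPR}. Its free energy at sufficiently high temperature was obtained by
second-moment methods in \cite{BS,FW}. The proof in \cite{FMWW} establishes
fluctuation-dissipation relations for the mean-field kernels, approximates a
semigroup on path histories in finite dimensions, and couples the mean-field
process to a Markov diffusion over long times. We keep two of its ideas: mixing
transfers the existence of limits from the dynamics to the Gibbs measure, and
the free energy is found by integrating the energy over the inverse temperature.

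The recent preprint \cite{OAI} gives a variational formula for the Ising model at
every temperature, assuming no spectral outliers. It uses Haar rotation
identities to determine the overlaps within eigenspaces, and our
Lemma~\ref{lem:spec} is a replica-symmetric counterpart of that step. Such
identities are also known as Schwinger-Dyson equations; see e.g.\ \cite{CGM}.
The use of Stein equations to identify local fields in the Gaussian S-K model is
due to Chatterjee \cite{Cha}, and Lemma~\ref{lem:site} follows this idea with
rotations in place of Gaussian integration by parts. Lemma~\ref{lem:partition}
is a covering argument of Morse-Sard type \cite{Morse}.

\subsection{Proof ideas}
For the dynamics, let $g$ be the Gaussian forcing and $R_\theta$ the response
kernel. The process $u=\theta-R_\theta g$ is uncorrelated with $g$. The
self-consistent equation for the covariance of $g$ says exactly that $g$ has the
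same second moments as $M_\Lambda u$, for an explicit causal operator $M_\Lambda$
of mean zero. Positivity is then automatic, and Picard iteration gives the fixed
point. The same iteration in dimension $n$ converges to the true dynamics, while
each of its iterates is asymptotically Gaussian with the right covariance.

For the Gibbs measure, mixing lets us approximate replicas by finitely many
multiplications with $\O$ and $\O^\top$. Their overlaps therefore converge to
constants. We then differentiate a Gibbs average along a rotation of $\O$.
Rotating on the left shows that a typical coordinate has the law
$\propto e^{-U(x)+ax^2/2+\sqrt{s}\,\xi x}$, where $\xi$ is standard Gaussian and
$a,s$ are explicit functions of four overlaps. Rotating on the right expresses
$a,s$ through the R-transform. These two computations replace the entire
long-time analysis.

\section{Main results}\label{sec:results}

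\subsection{Dynamical mean-field limit}

\begin{assumption}\label{as:X}
$\X=\O\bLambda\O^\top$, where $\O$ is Haar on the orthogonal group and
independent of $\bLambda=\diag(\lambda_1,\dots,\lambda_n)$. Almost surely,
$\|\X\|_\op\le\Lambda_{\max}$ for all large $n$, and
$\frac1n\sum_i\delta_{\lambda_i}$ converges weakly to the law of a variable
$\Lambda$ with $\E\Lambda=0$. Here $\Lambda_{\max}$ and $\Law(\Lambda)$ are
deterministic.
\end{assumption}

Write $\kappa_p$ for the free cumulants of $\Lambda$, and set
\[\cR(x)=\sum_{p\ge1}\kappa_{p+1}x^p,\qquad G(w)=\E[(w-\Lambda)^{-1}].\]
By \cite[Chapter 3, Theorem 17]{MS}, the series $\cR$ converges near $0$, and
\begin{equation}\label{eq:Rdef}
G(\cR(x)+1/x)=x\ \text{ for small }x\neq0,\qquad
\cR(G(w))+1/G(w)=w\ \text{ for large }w.
\end{equation}

\begin{assumption}\label{as:dyn}
The derivative $f'$ is bounded and Lipschitz, and $\gamma\ge0$. The initial
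state $\btheta^0$, the standard Brownian motion $\b$, and $(\O,\bLambda)$ are
independent. Almost surely, $\frac1n\sum_i\delta_{\theta_i^0}$ converges in the
Wasserstein distance $W_2$ to a deterministic law $\Law(\theta^0)$.
\end{assumption}

A \emph{response kernel} is a function $R(t,s)$ that is continuous on
$\{0\le s\le t\}$ and vanishes for $s>t$. Kernels act and multiply as integral
operators, so that $(Rx)^t=\int_0^tR(t,s)x^s\,\d s$ and $R^\top(t,s)=R(s,t)$. Let
$\cS$ be the set of pairs $(C,R)$ in which $C$ is a continuous
positive-semidefinite kernel on $[0,\infty)^2$ and $R$ is a response kernel.

\begin{definition}\label{def:dmft}
Given $(C_g,R_g)\in\cS$, take independent $\theta^0$, a standard Brownian motion
$b$, and a measurable Gaussian process $g\sim\GP(0,C_g)$. Define $\theta$ and its
response $J(t,s)=\partial\theta^t/\partial g^s$, which is zero for $s>t$, by
\begin{align}
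\d\theta^t&=[f(\theta^t)+(R_g\theta)^t+g^t]\,\d t+\sqrt{2\gamma}\,\d b^t,
\label{eq:theta}\\
\partial_tJ(t,s)&=f'(\theta^t)J(t,s)+(R_gJ)(t,s),\qquad J(s,s)=1.\label{eq:J}
\end{align}
We call $(C_\theta,R_\theta,C_g,R_g)\in\cS\times\cS$ a \emph{fixed point} if
$C_\theta(t,s)=\E[\theta^t\theta^s]$, $R_\theta=\E J$, and
\begin{equation}\label{eq:fp}
C_g=\sum_{p,q\ge0}\kappa_{p+q+2}\,R_\theta^p\,C_\theta\,(R_\theta^\top)^q,
\qquad R_g=\sum_{p\ge1}\kappa_{p+1}R_\theta^p.
\end{equation}
\end{definition}

\begin{theorem}\label{thm:dmft}
Under Assumptions \ref{as:X} and \ref{as:dyn}:
\begin{enumerate}[(a)]
\item For kernels in $\cS$, equations \eqref{eq:theta}--\eqref{eq:J} have unique
adapted solutions and the series \eqref{eq:fp} converge absolutely. There is
exactly one fixed point, and its process $g$ has a continuous version.
\item Let $\g=\X\btheta-R_g\btheta$. For each $T>0$, almost surely
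$\frac1n\sum_i\delta_{(\theta_i,g_i,b_i)}\to\Law(\theta,g,b)$ in $W_2$ over
$C([0,T],\R^3)$.
\item Let $\E_\b$ denote the average over $\b$ alone. For $0\le s\le t$, almost
surely
\[\frac{\E_\b[\btheta^{t\top}\btheta^s]}n\to C_\theta(t,s),\quad
\frac{\E_\b[\g^{t\top}\g^s]}n\to C_g(t,s),\quad
\frac{\E_\b[\btheta^{t\top}\b^s]}n\to\sqrt{2\gamma}\int_0^sR_\theta(t,r)\,\d r.\]
\end{enumerate}
\end{theorem}

\subsection{Langevin dynamics and replica-symmetric free energy}

Now take $f=-U'$ and $\gamma=1$, and suppose that
$\liminf_{|x|\to\infty}U''(x)\ge\alpha>\Lambda_{\max}$. Let
$\langle\cdot\rangle$ denote the average over independent replicas
$\bsigma^1,\bsigma^2,\dots$ from \eqref{eq:gibbs}, and put
\[v_n=\tfrac1n\langle\|\bsigma^1\|_2^2\rangle,\qquad
q_n=\tfrac1n\langle\bsigma^{1\top}\bsigma^2\rangle.\]

\begin{assumption}\label{as:mix}
There is a deterministic function $\delta(t)$, tending to $0$ as $t\to\infty$,
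such that for each $t$, almost surely
\[\limsup_{n\to\infty}\,n^{-1/2}\,
W_2\big(\Law(\btheta^t\mid\X,\btheta^0),\,\mu_\Gibbs\big)\le\delta(t).\]
\end{assumption}

\begin{theorem}\label{thm:rs}
In this setting, let Assumptions \ref{as:X}, \ref{as:dyn}, and \ref{as:mix} hold.
Suppose that for some $\eps>0$, almost surely for all large $n$,
\begin{equation}\label{eq:alpha}
\sum_{p\ge1}|\kappa_{p+1}|\,(v_n-q_n+\eps)^p<\alpha.
\end{equation}
\begin{enumerate}[(a)]
\item Almost surely, $(v_n,q_n)$ converges to a deterministic pair $(v_*,q_*)$.
With $\chi=v_*-q_*>0$, the series $\cR$ converges absolutely near $\chi$, and
$q_*\cR'(\chi)\ge0$. Let $\xi\sim\cN(0,1)$, and let $\langle\cdot\rangle_\xi$ be
the average under the density proportional to $e^{W_\xi(x)}$, where
\[W_\xi(x)=-U(x)+\tfrac12\cR(\chi)x^2+\sqrt{q_*\cR'(\chi)}\,\xi x.\]
Then $v_*=\E\langle x^2\rangle_\xi$ and $q_*=\E\langle x\rangle_\xi^2$. For each
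$\psi$ with $|\psi(x)-\psi(y)|\le C(1+|x|+|y|)|x-y|$, almost surely
\[\frac1n\sum_{i=1}^n\langle\psi(\sigma_i)\rangle\to\E\langle\psi(x)\rangle_\xi,
\qquad
\frac1n\langle\bsigma^\top\X\bsigma\rangle\to v_*\cR(\chi)+q_*\chi\cR'(\chi).\]
\item If \eqref{eq:alpha} and Assumption \ref{as:mix} hold for $\beta\X$ for
every $\beta\in[0,1]$, with the same function $\delta$, then almost surely
\begin{equation}\label{eq:free}
\frac1n\log\cZ\to\E\log\int e^{W_\xi(x)}\d x+\frac12\int_0^\chi\cR(x)\,\d x
-\frac12\chi\cR(\chi)-\frac12q_*\chi\cR'(\chi).
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
Theorems \ref{thm:dmft} and \ref{thm:rs} contain Theorems 2.4 and 2.6 of
\cite{FMWW}. The domain $\cS$ includes the domains used there. That paper also
assumes a bounded third derivative of $f$, convergence of all moments of
$\btheta^0$, and exponential mixing from every intermediate time and from
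equilibrium. Its explicit high-temperature criteria, including
$\Lambda_{\max}<1/2$ for Ising spins, and its universality result are separate
corollaries, which we do not reprove.
\end{remark}

Section \ref{sec:dmft} proves Theorem \ref{thm:dmft}. Sections \ref{sec:rep} and
\ref{sec:free} prove Theorem \ref{thm:rs}, and use only Section \ref{sec:haar}
from Section \ref{sec:dmft}. We replace $\bLambda$ by $0$ on the event
$\|\X\|_\op>\Lambda_{\max}$, which almost surely affects only finitely many $n$.
Constants $C,c>0$ never depend on $n$.

\section{Dynamical mean-field limit}\label{sec:dmft}

\subsection{Conditioning on a Haar matrix}\label{sec:haar}

An \emph{array} is a list of $n$ rows in a fixed closed subset of a separable
Banach space. It \emph{converges} if the empirical law of its rows converges
almost surely in $W_2$ to a deterministic law. We use plain letters for variables
having the limit law. Three standard facts will be needed.
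\begin{enumerate}[(F1)]
\item A continuous row-wise map of at most linear growth preserves convergence.
If two convergent arrays are at $\ell_2$-distance $o(\sqrt n)$, then so are their
images, because the pair converges to a law on the diagonal.
\item Appending independent i.i.d.\ Gaussian rows preserves convergence, and the
new entries are independent of the old ones in the limit. (Apply Hoeffding's
inequality to bounded Lipschitz test functions, Gaussian concentration to the
second moment, and Borel-Cantelli.)
\item Suppose that, given $(\O,\bLambda,\btheta^0)$, a variable $D_n\ge0$ is a
$Cn^{-1/2}$-Lipschitz function of $\b$ under Cameron-Martin shifts. Then
$D_n-(\E_\b D_n^2)^{1/2}\to0$ almost surely, by Gaussian concentration and
Borel-Cantelli.
\end{enumerate}
We keep two arrays, the \emph{site array} and the \emph{spectral array}. A
\emph{step} forms an \emph{input} $\a\in\R^n$ from the site array by a map as in
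(F1), and appends the \emph{output} $\bc=\O^\top\a$ to the spectral array.
Symmetrically, a step may form an input $\bc$ from the spectral array and append
the output $\a=\O\bc$ to the site array.

\begin{lemma}\label{lem:haar}
Start from two convergent arrays, jointly independent of $\O$, and perform
finitely many steps.
\begin{enumerate}[(a)]
\item Both resulting arrays converge.
\item Suppose that, in the limit, each input is orthogonal in $L^2$ to the
earlier outputs in the array from which it is formed. Then, in the limit, the
outputs in each array are jointly centered Gaussian and independent of the
initial entries of that array. They have the same inner products as their inputs.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on the number of steps. The earlier steps give pairs
$\bc_j=\O^\top\a_j$, whose limits satisfy $\E[a_ia_j]=\E[c_ic_j]$. By symmetry,
consider a new input $\a$ from the site array. Write $a=\sum_jt_ja_j+a^\perp$,
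with $a^\perp$ orthogonal to every $a_j$. We claim that the enlarged spectral
array converges, with new entry
\begin{equation}\label{eq:rule}
c=\sum_jt_jc_j+\|a^\perp\|_{L^2}\,Z,
\end{equation}
where $Z\sim\cN(0,1)$ is independent of its earlier entries.

If $a^\perp=0$, the output is within $o(\sqrt n)$ of $\sum_jt_j\bc_j$, and the
claim holds. We may then substitute this vector for the output and delete the
step, since by (F1) all later entries change by $o(\sqrt n)$. Thus we may assume
that the $a_j$ are linearly independent. Let $\A,\B$ have columns $\a_j,\bc_j$.
Each step reveals only the image of a vector that is already known. Hence, given
the current arrays, $\O$ is uniform subject to $\O^\top\A=\B$. With $\Pi^\perp$
denoting projection off a column span, we may therefore write
\[\O^\top\a=\B(\A^\top\A)^{-1}\A^\top\a
+\|\Pi_\A^\perp\a\|_2\,\frac{\Pi_\B^\perp\z}{\|\Pi_\B^\perp\z\|_2}\]
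for a standard Gaussian vector $\z$ independent of the current arrays. Almost
surely, $(\A^\top\A)^{-1}\A^\top\a\to(t_j)$ and
$n^{-1/2}\|\Pi_\A^\perp\a\|_2\to\|a^\perp\|_{L^2}$. Also
$\|\z-\Pi_\B^\perp\z\|_2=o(\sqrt n)$, as $\B$ has bounded rank. Now (F2) gives
\eqref{eq:rule}, proving (a).

For (b), a site input $a_i$ is also orthogonal to any \emph{later} site output
$a_j$. Indeed $\E[a_ia_j]=\E[c_ic_j]=0$, because $c_j$ is a spectral input and
$c_i$ is an earlier spectral output. So the projection $\sum_jt_ja_j$ may be
written using site inputs only. Then \eqref{eq:rule} expresses each new output as
a linear combination of earlier outputs in the same array, plus an independent
Gaussian.
\end{proof}

\subsection{Kernel identities}\label{sec:kernels}

Fix $T>0$. For $|\lambda|\le\Lambda_{\max}$ and small $x,y$, define
\[N_\lambda(x)=\frac1{1-x(\lambda-\cR(x))},\qquad
M_\lambda(x)=(\lambda-\cR(x))N_\lambda(x),\qquad
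D(x,y)=\frac{\cR(x)-\cR(y)}{x-y}.\]
Thus $N_\lambda=1+xM_\lambda$ and $D=\sum_{p,q\ge0}\kappa_{p+q+2}x^py^q$. By
\eqref{eq:Rdef}, $\E N_\Lambda(x)=1$. Taking expectations in the identity
$xN_\Lambda(x)-yN_\Lambda(y)=(x-y)(1-xyD)N_\Lambda(x)N_\Lambda(y)$ gives
$\E[N_\Lambda(x)N_\Lambda(y)]=(1-xyD)^{-1}$. Hence
\begin{equation}\label{eq:M}
\E M_\Lambda(x)=0,\qquad
\E[M_\Lambda(x)M_\Lambda(y)]=\frac{D(x,y)}{1-xyD(x,y)}.
\end{equation}

If $R,\tilde R$ are response kernels bounded by $B$ on $[0,t]^2\subset[0,T]^2$,
then on this square
\begin{equation}\label{eq:volterra}
|R^p|\le\frac{B^pT^{p-1}}{(p-1)!},\qquad
|R^p-\tilde R^p|\le\frac{p(BT)^{p-1}}{(p-1)!}\sup_{[0,t]^2}|R-\tilde R|.
\end{equation}
So any power series with positive radius of convergence can be evaluated at $R$,
and products are respected. The result is a multiple of the identity plus a
response kernel, which is bounded and locally Lipschitz in $R$. For
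$M_\lambda(R)$ these bounds are uniform in $\lambda$. Likewise, in a convergent
series in $(x,y)$ we may substitute the commuting operators $C\mapsto RC$ and
$C\mapsto CR^\top$. In particular, the series \eqref{eq:fp} converge absolutely,
and they read $C_g=DC_\theta$ and $R_g=\cR(R_\theta)$.

In integrated form, \eqref{eq:theta} and \eqref{eq:J} are Volterra equations
with Lipschitz coefficients. They have unique pathwise solutions, which are
causal and hence adapted. By Gr\"onwall's inequality, $(\theta^0,b,g)\mapsto\theta$
is Lipschitz from $\R\times C[0,T]\times L^2[0,T]$ to $C[0,T]$. Its derivative in
$g$ along a direction $k$ is $Jk$.

\begin{lemma}\label{lem:cov}
In Definition \ref{def:dmft}, suppose that $R_\theta=\E J$ and
$C_\theta(t,s)=\E[\theta^t\theta^s]$, and set $u=\theta-R_\theta g$. Then
$\E[u^tZ]=0$ whenever $(g,Z)$ is centered Gaussian and independent of
$(\theta^0,b)$. Moreover, the first equation of \eqref{eq:fp} is equivalent to
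\begin{equation}\label{eq:positive}
C_g(t,s)=\E\big[(M_\Lambda(R_\theta)u)^t\,(M_\Lambda(R_\theta)u)^s\big],
\end{equation}
where $\Lambda$ is independent of $u$.
\end{lemma}

\begin{proof}
Gaussian integration by parts gives
$\E[\theta^tZ]=\int_0^tR_\theta(t,s)\E[g^sZ]\,\d s$, which is the first claim.
Writing $C_u(t,s)=\E[u^tu^s]$, it follows that
$C_\theta=C_u+R_\theta C_gR_\theta^\top=C_u+xyC_g$. Thus $C_g=DC_\theta$ if and
only if $(1-xyD)C_g=DC_u$. By \eqref{eq:M}, this is \eqref{eq:positive}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:dmft}}

\begin{proof}[Proof of Theorem \ref{thm:dmft}(a)]
By causality, it suffices to prove existence and uniqueness on each $[0,T]$. Let
$\Omega$ be a probability space generated by $\theta^0$, $b$, and an independent,
separable, infinite-dimensional Hilbert space $\cG$ of centered Gaussian
variables. By separability, we may fix a linear isometry
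\[\iota:L^2\big(\Omega\times\R,\ \mathbb P\otimes\Law(\Lambda)\big)\to\cG.\]
Given a response kernel $R$ and a continuous curve $g:[0,T]\to\cG$, solve
\eqref{eq:theta}--\eqref{eq:J} with $R_g=\cR(R)$, and define
\begin{equation}\label{eq:map}
\hat R=\E J,\qquad
\hat g^t=\iota\big[(M_\Lambda(\hat R)(\theta-\hat Rg))^t\big].
\end{equation}
By Lemma \ref{lem:cov}, a pair with $(\hat R,\hat g)=(R,g)$ yields a fixed point.
In this proof, $\|\cdot\|$ is the $L^2$ norm of a random variable.\\

{\bf Step 1 (a bounded orbit):} The norm
$|R|_w=\int_0^Te^{-w\tau}\sup_{t-s=\tau}|R(t,s)|\,\d\tau$ is submultiplicative.
Choose $\eps_0>0$ with $\sum_p|\kappa_{p+1}|\eps_0^p\le1$, and set $L=\sup|f'|$
and $w=L+1+1/\eps_0$. Suppose that $|R|_w\le\eps_0$, so that $|R_g|_w\le1$.
Equation \eqref{eq:J} reads $J=I+I(f'(\theta)J+R_gJ)$, where
$I(t,s)=\1_{s\le t}$ has $|I|_w\le1/w$. Hence $w|J|_w\le1+(L+1)|J|_w$, which gives
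$|J|_w\le\eps_0$ and $|\hat R|_w\le\eps_0$. Moreover
$\int_0^t|R_g(t,s)|\,\d s\le e^{wT}$, so Gr\"onwall's inequality bounds $J$ and
$\hat R$ pointwise by a constant.

Thus the kernels in the orbit of $(0,0)$ under \eqref{eq:map} are uniformly
bounded. Along this orbit, Gr\"onwall's inequality also gives
$\|\theta^t\|+\|\hat g^t\|\le C(1+\int_0^t\|g^s\|\,\d s)$. By induction,
$\|g^t\|\le Ce^{Ct}$ for all iterates.\\

{\bf Step 2 (contraction):} For two pairs in a bounded set, let $\Delta$ denote
differences, and put
$d(t)=\sup_{[0,t]^2}|\Delta R|+\sup_{s\le t}\|\Delta g^s\|$. By
\eqref{eq:volterra}, $|\Delta R_g|\le Cd(t)$ on $[0,t]^2$. Since $f$ and $f'$ are
Lipschitz, Gr\"onwall's inequality gives
\[\|\Delta\theta^t\|\le C\int_0^td(r)\,\d r,\qquad
\E|\Delta J(t,s)|\le C\int_0^t\big(\|\Delta\theta^r\|+d(r)\big)\,\d r.\]
The formula for $\hat g$ involves only $\hat R$, $\theta$, and an integral of
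$g$. So the distance $\hat d$ between the images satisfies
$\hat d(t)\le C\int_0^td(r)\,\d r$. Two bounded orbits are therefore at distance
$O((CT)^k/k!)$ after $k$ iterations. Comparing the orbit of $(0,0)$ with its
shift shows that it converges, and its limit is fixed by \eqref{eq:map}.

For uniqueness, take any fixed point in the sense of Definition \ref{def:dmft},
and realize its Gaussian process as a curve $g$ in $\cG$. By Lemma
\ref{lem:cov}, the kernel and the covariance stay constant along the orbit of
$(R_\theta,g)$. This orbit is bounded, so it has the same limit as the orbit of
$(0,0)$. Hence the two fixed points coincide.\\

{\bf Step 3 (regularity):} By \eqref{eq:J}, $\partial_tR_\theta$ is bounded, so
$R_\theta$ maps bounded curves to Lipschitz curves. Now $M_\lambda(R_\theta)u$
equals $\lambda\theta$ plus $R_\theta$ applied to a curve that is bounded in
$L^2$. Hence $\|g^t-g^s\|\le C|t-s|^{1/2}$. Since $g$ is Gaussian, Kolmogorov's
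criterion gives a version with $\E\|g\|_{C^{1/4}}^2<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dmft}(b) and (c)]
Let $H=L^2[0,T]$, and write $\|\x\|_n^2=\frac1n\sum_i\|x_i\|_H^2$ for
$\x\in H^n$. For $x\in H$, let $\Theta(x)$ solve \eqref{eq:theta} with $x$ in
place of $g$, and set $u(x)=\Theta(x)-R_\theta x$. We apply these maps to row $i$
using $(\theta_i^0,b_i)$. Let $M_{\bLambda}$ act on row $i$ as
$M_{\lambda_i}(R_\theta)$.\\

{\bf Step 1 (the dynamics as a fixed point):} Define
$\Phi(\x)=\O M_{\bLambda}\O^\top u(\x)$. Since $\g=(\X-R_g)\btheta$, we have
$\btheta=\Theta(\g)$ and $u(\g)=(1-R_\theta(\X-R_g))\btheta$. The definition of
$M_\lambda$ then gives $\Phi(\g)=\g$. By Gr\"onwall's inequality,
\[\|\Phi(\x)^t-\Phi(\tilde\x)^t\|_2\le C\int_0^t\|\x^s-\tilde\x^s\|_2\,\d s,\]
so the iterate $\Phi^k$ is $(CT)^k/k!$-Lipschitz for $\|\cdot\|_n$. Gr\"onwall's
inequality also shows that $\limsup_n\|\g\|_n\le C$ almost surely.\\

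{\bf Step 2 (Gaussian iterates):} We truncate $\Phi$ so that it consists of
finitely many steps. Fix $\eps>0$. Let $P$ and $P'$ project onto finitely many
eigenfunctions of $C_u$ and $C_g$ respectively, chosen so that $(1-P)C_u$ and
$(1-P')C_g$ have trace at most $\eps^2$. Take independent arrays
$\g_0,\bzeta_k,\bzeta_k'$ of i.i.d.\ centered Gaussian rows in $H$, with
covariances $C_g$, $(1-P)C_u$, and $(1-P')C_g$. Define
\[\w_k=\O^\top Pu(\g_k)+\bzeta_k,\qquad
\g_{k+1}=\O P'M_{\bLambda}\w_k+\bzeta_k'.\]
Lemma \ref{lem:haar} applies to any finite number of iterations. The initial
site array holds $\btheta^0,\b,\g_0$ and the $\bzeta_k'$, and the initial
spectral array holds the eigenvalues and the $\bzeta_k$.

We claim that in the limit $g_k\sim\GP(0,C_g)$, and that $g_k$ and the site
outputs so far are jointly centered Gaussian and independent of $(\theta^0,b)$.
This is clear for $k=0$. If it holds for $k$, then $u(g_k)$ has second-moment
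kernel $C_u$, and it is orthogonal to those outputs by Lemma \ref{lem:cov}. By
Lemma \ref{lem:haar}(b), $w_k\sim\GP(0,C_u)$, and $w_k$ and the spectral outputs
so far are jointly independent of $\Lambda$. As $\E M_\Lambda=0$, the process
$M_\Lambda(R_\theta)w_k$ is orthogonal to these outputs. Its second-moment kernel
is $C_g$, by \eqref{eq:positive}. Lemma \ref{lem:haar}(b) now gives the claim for
$k+1$.

By the choice of $P$ and $P'$, almost surely
$\limsup_n\|\g_{k+1}-\Phi(\g_k)\|_n\le C\eps$. Step 1 then yields
\[\limsup_{n\to\infty}\|\g_k-\g\|_n\le C_k\eps+C\,(CT)^k/k!,\]
where $C_k$ does not depend on $\eps$. Let $\eps\to0$ and then $k\to\infty$. We
conclude that $(\btheta^0,\b,\g)$ converges to $(\theta^0,b,g)$ in
$\R\times C[0,T]\times H$. Since $\btheta=\Theta(\g)$, this proves (b) with the
norm of $H$ on the component $g$.\\

{\bf Step 3 (uniform norm and averages):} The kernel $R_\theta$, and hence $R_g$,
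maps $H$ boundedly into the Sobolev space $H^1[0,T]\subset C^{1/4}$. By
\eqref{eq:dyn}, the rows of $\g-\sqrt{2\gamma}\,\X\b$ therefore have bounded
mean-square $H^1$ norm, almost surely as $n\to\infty$. Given $\X$, each row of
$\X\b$ is a Brownian motion with variance parameter at most $\Lambda_{\max}^2$.
Applying (F3) to the root-mean-square $C^{1/4}$ norm of these rows, we obtain
$\limsup_n\frac1n\sum_i\|g_i\|_{C^{1/4}}^2<\infty$ almost surely. The inequality
$\|x\|_\infty\le\eps\|x\|_{C^{1/4}}+C_\eps\|x\|_H$, valid for every $\eps>0$, now
completes the proof of (b).

A Cameron-Martin shift of $\b$ changes $(\btheta,\g,\b)$ in $H^1$ by at most $C$
times the norm of the shift. So (F3) applies to the Wasserstein distance $D_n$ in
(b), and $\E_\b D_n^2\to0$ almost surely. The three averages in (c) thus converge
to $\E[\theta^t\theta^s]$, $\E[g^tg^s]$, and $\E[\theta^tb^s]$. Shifting $b$ by
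$\min(\cdot,s)$ has the same effect on $\theta$ as shifting $g$ by
$\sqrt{2\gamma}\,\1_{[0,s]}$. Gaussian integration by parts therefore gives
$\E[\theta^tb^s]=\sqrt{2\gamma}\int_0^sR_\theta(t,r)\,\d r$.
\end{proof}

\section{Analyses of replicas}\label{sec:rep}

Throughout this section, the hypotheses of Theorem \ref{thm:rs}(a) are in force.
Set $\h^\ell=\X\bsigma^\ell$ and $\y^\ell=\O^\top\bsigma^\ell$. We first state
three lemmas. The first says that replicas have limiting laws, and the other two
identify these laws.

\begin{lemma}\label{lem:limits}
There exist families $(\sigma^\ell,h^\ell)_{\ell\ge1}$ and
$(\Lambda,(y^\ell)_{\ell\ge1})$, with laws invariant under permutations of
$\ell$, such that for each $k$, almost surely
\begin{align*}
\Big\langle W_2\Big(\frac1n\sum_i\delta_{(\sigma_i^\ell,h_i^\ell)_{\ell\le k}},
\ \Law\big((\sigma^\ell,h^\ell)_{\ell\le k}\big)\Big)^2\Big\rangle&\to0,\\
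\Big\langle W_2\Big(\frac1n\sum_i\delta_{(\lambda_i,(y_i^\ell)_{\ell\le k})},
\ \Law\big(\Lambda,(y^\ell)_{\ell\le k}\big)\Big)^2\Big\rangle&\to0.
\end{align*}
In particular, $v_n\to v_*=\E(\sigma^1)^2$ and $q_n\to q_*=\E[\sigma^1\sigma^2]$
almost surely. Moreover, $\chi=v_*-q_*>0$.
\end{lemma}

Because $\O$ is orthogonal, the two families share the overlaps
\[Q_{\ell m}=\E[\sigma^\ell\sigma^m]=\E[y^\ell y^m],\qquad
E_{\ell m}=\E[\sigma^\ell h^m]=\E[\Lambda y^\ell y^m].\]
Define $a=(E_{11}-E_{12})/\chi$ and $s=(E_{12}-aq_*)/\chi$. Then
\begin{equation}\label{eq:QE}
Q_{\ell m}=q_*+\chi\1_{\ell=m},\qquad E_{\ell m}=aQ_{\ell m}+\chi s.
\end{equation}

\begin{lemma}\label{lem:site}
We have $s\ge0$. There is a variable $\zeta\sim\cN(0,s)$ such that, given
$\zeta$, the $\sigma^\ell$ are i.i.d.\ with density proportional to
$\exp(-U(x)+ax^2/2+\zeta x)$.
\end{lemma}

\begin{lemma}\label{lem:spec}
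Let $z=a+1/\chi$. Then $\Lambda<z$ almost surely and, with the convention
$1/\infty=0$,
\[\chi=\E[(z-\Lambda)^{-1}],\qquad
s=q_*\Big(\frac1{\chi^2}-\frac1{\E[(z-\Lambda)^{-2}]}\Big).\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limits}]
Fix $k$ and $\eps>0$, and choose $t$ with $\delta(t)\le\eps$. Run $k$ copies of
\eqref{eq:dyn} from $\btheta^0$ with independent Brownian motions, together with
their Euler schemes of step size $\eta$. The drift is Lipschitz uniformly in $n$,
so for large $n$ the mean-square Euler error at time $t$ is at most $C_t\eta n$.
Take $\eta$ small. Given $(\O,\bLambda,\btheta^0)$, we can then couple the $k$
Euler endpoints with $k$ independent replicas at root-mean-square distance at most
$C_k\eps\sqrt n$, almost surely for all large $n$.

The Euler schemes consist of finitely many steps as in Lemma \ref{lem:haar}. The
initial site array holds $\btheta^0$ and the Brownian increments, and the initial
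spectral array holds the eigenvalues. So, with the Euler endpoints in place of the
replicas, both empirical measures in the statement have deterministic almost-sure
limits. By (F3), the distances to these limits also vanish in mean square over
the Brownian motions.

Let $\hat\pi_n$ be either empirical measure of the replicas. We have found a
deterministic law $\pi_\eps$ with
$\limsup_n\langle W_2(\hat\pi_n,\pi_\eps)^2\rangle^{1/2}\le C_k\eps$ almost
surely. Hence $W_2(\pi_\eps,\pi_{\eps'})\le C_k(\eps+\eps')$, and $\pi_\eps$
converges as $\eps\to0$ to the required limit. These limits are symmetric in the
replicas and consistent in $k$, so they define the two families.

Finally, let $V=-\log\mu_\Gibbs$, whose gradient is $C$-Lipschitz. Integration by
parts gives
\[2n=\big\langle(\bsigma^1-\bsigma^2)^\top
(\nabla V(\bsigma^1)-\nabla V(\bsigma^2))\big\rangle\le2Cn(v_n-q_n),\]
so $\chi\ge1/C$.
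\end{proof}

The other two lemmas come from a single identity. We have
$U(x)\le C(1+x^2)$ and $U(x)\ge(\Lambda_{\max}/2+2c)x^2-C$ for some $c>0$.
Therefore $\langle e^{c\|\bsigma\|_2^2}\rangle\le e^{Cn}$, and by Jensen's
inequality,
\begin{equation}\label{eq:moment}
\big\langle\exp(c\|\bsigma\|_2^2/n)\big\rangle\le C
\quad\text{whenever }\|\X\|_\op\le\Lambda_{\max}.
\end{equation}
Let $\A=\e_i\e_j^\top-\e_j\e_i^\top$. Let $\cD$ denote the derivative at $t=0$
along either $\O\mapsto e^{t\A}\O$ or $\O\mapsto\O e^{t\A}$, with $\bLambda$ and
the replicas held fixed. Let $F$ be a smooth function of $\O$ and of $k$ replicas,
possibly depending on $\bLambda$, such that $F$ and $\cD F$ grow at most
polynomially. By Haar invariance, $\E\langle F\rangle$ is constant along either
rotation. Differentiating, with $\cH(\bsigma)=\frac12\bsigma^\top\X\bsigma$, gives
\begin{equation}\label{eq:ward}
\E\Big\langle\cD F+F\sum_{\ell=1}^{k+1}\omega_\ell\,\cD\cH(\bsigma^\ell)
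\Big\rangle=0,\qquad\omega_1=\dots=\omega_k=1,\quad\omega_{k+1}=-k.
\end{equation}
The last replica comes from differentiating $\cZ^{-k}$. We will average
\eqref{eq:ward} over all $n^2$ pairs $(i,j)$. This produces products of empirical
averages, which converge in probability by Lemma \ref{lem:limits} and are
uniformly integrable by \eqref{eq:moment}.

\begin{proof}[Proof of Lemma \ref{lem:site}]
{\bf Step 1 (rotation on the left):} Along $e^{t\A}\O$ we have
$\cD\X=\A\X-\X\A$, so
\[\cD\cH(\bsigma)=\sigma_ih_j-\sigma_jh_i,\qquad
\cD h_i=h_j-X_{ii}\sigma_j+X_{ij}\sigma_i-\1_{i=j}h_i.\]
Let $\phi$ be a smooth function of $(\sigma^\ell,h^\ell)_{\ell\le k}$ that is
bounded with bounded derivatives, and write
$\partial_\ell=\partial/\partial h^\ell$. For $m\le k$, apply \eqref{eq:ward} to
$F=\sigma_j^m\,\phi((\sigma_i^\ell,h_i^\ell)_{\ell\le k})$ and average over
$(i,j)$. The last two terms of $\cD h_i$ contribute $O(1/n)$. The term with
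$X_{ii}$ contributes $o(1)$ by Cauchy-Schwarz, since
\[\E X_{ii}^2=\E\,\frac{(\Tr\X)^2+2\Tr\X^2}{n(n+2)}\to(\E\Lambda)^2=0.\]
In the limit we obtain
\[\sum_{\ell\le k}E_{m\ell}\,\E[\partial_\ell\phi]
+\sum_{\ell\le k+1}\omega_\ell\,
\E\big[\phi\,(E_{m\ell}\sigma^\ell-Q_{m\ell}h^\ell)\big]=0.\]
Put $g^\ell=h^\ell-a\sigma^\ell$. By \eqref{eq:QE}, this identity becomes
\begin{equation}\label{eq:stein}
\chi\,\E[a\partial_m\phi-g^m\phi]
+q_*\sum_{\ell\le k}\E\big[a\partial_\ell\phi-(g^\ell-g^{k+1})\phi\big]
+\chi s\sum_{\ell\le k}\E\big[\partial_\ell\phi+(\sigma^\ell-\sigma^{k+1})\phi\big]=0.
\end{equation}
Only the first term depends on $m$. Take $\phi$ not depending on replica $k\ge2$,
and subtract the cases $m=1$ and $m=k$. This gives
\begin{equation}\label{eq:stein1}
\E[(g^1-g^k)\phi]=a\,\E[\partial_1\phi].
\end{equation}

{\bf Step 2 (law of the field):} By de Finetti's theorem, the pairs
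$(\sigma^\ell,g^\ell)$ are i.i.d.\ given their tail $\sigma$-field $\cF$. Let
$\zeta=\E[g^1\mid\cF]$. In \eqref{eq:stein1}, we may replace $g^k$ by $\zeta$.
Take $\phi$ to be $\psi(\sigma^1,g^1)$ times an arbitrary test function of
replicas $2,\dots,k-1$. As $k$ is arbitrary and $\cF$ is determined by the
replicas other than the first,
\[\E[(g^1-\zeta)\,\psi(\sigma^1,g^1)\mid\cF]
=a\,\E[\partial_g\psi(\sigma^1,g^1)\mid\cF].\]
Apply this to $\psi=e^{\mathrm{i}(r\sigma+tg)}$, first for rational $r,t$ and
then by continuity for all $r,t$. The conditional characteristic function
$\varphi(r,t)$ satisfies $\partial_t\varphi=(\mathrm{i}\zeta-at)\varphi$. So
$\varphi(r,t)=\varphi(r,0)\,e^{\mathrm{i}\zeta t-at^2/2}$. That is, given $\cF$,
the variable $g^1$ is $\cN(\zeta,a)$ and independent of $\sigma^1$.

Now use \eqref{eq:stein} with $k=m=1$ and $\phi=\psi(g^1)$. The middle term
vanishes by \eqref{eq:stein1}, and $\E[(\sigma^1-\sigma^2)\psi(g^1)]=0$ by the
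conditional independence just shown. What remains is
$\E[g^1\psi(g^1)]=(a+s)\,\E[\psi'(g^1)]$. Hence
$\E e^{\mathrm{i}tg^1}=e^{-(a+s)t^2/2}$, and dividing by $e^{-at^2/2}$ gives
$\E e^{\mathrm{i}t\zeta}=e^{-st^2/2}$. Thus $s\ge0$ and $\zeta\sim\cN(0,s)$.\\

{\bf Step 3 (law of the spin):} Let $\psi\in C_c^1(\R)$. At finite $n$,
integration by parts in $\sigma_i^1$ gives
$\langle\psi'(\sigma_i^1)\rangle
=\langle\psi(\sigma_i^1)(U'(\sigma_i^1)-h_i^1)\rangle$. This remains true after
inserting any test function of the other replicas at site $i$. Average over $i$,
pass to the limit, and condition on $\cF$ as before. Since
$h^1=a\sigma^1+g^1$, Step 2 yields
\[\E[\psi'(\sigma^1)\mid\cF]
=\E\big[\psi(\sigma^1)\,(U'(\sigma^1)-a\sigma^1-\zeta)\mid\cF\big].\]
Almost surely, this holds for a countable dense set of $\psi$, and hence for all.
It says that $e^{U(x)-ax^2/2-\zeta x}$ times the conditional law of $\sigma^1$ has
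distributional derivative zero, so it is a multiple of Lebesgue measure. The
conditional law thus has the stated form, and depends only on $\zeta$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:spec}]
Now rotate on the right. Along $\O e^{t\A}$, for $i\ne j$,
\[\cD y_i=-y_j,\qquad\cD y_j=y_i,\qquad
\cD\cH(\bsigma)=(\lambda_j-\lambda_i)y_iy_j.\]
Take $k=2$ and $F=\psi(\lambda_i)\,y_i^my_j^{m'}$, with $\psi$ continuous and
$m,m'\in\{1,2\}$. Then $\cD F=\psi(\lambda_i)(y_i^my_i^{m'}-y_j^my_j^{m'})$. This
formula and the one for $\cD\cH$ also hold when $i=j$. Average \eqref{eq:ward}
over $(i,j)$ and let $n\to\infty$. Since $\psi$ is arbitrary, the variables
$Y_{\ell m}=\E[y^\ell y^m\mid\Lambda]$ satisfy, almost surely,
\begin{equation}\label{eq:specward}
Y_{mm'}-Q_{mm'}=\sum_{\ell=1}^3\omega_\ell\,Y_{m\ell}\,
(\Lambda Q_{m'\ell}-E_{m'\ell}).
\end{equation}
By exchangeability, $Y_{\ell m}=\tau+\rho\1_{\ell=m}$, where
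$\rho=\frac12\E[(y^1-y^2)^2\mid\Lambda]\ge0$. These functions of $\Lambda$ are
integrable, with $\E\rho=\chi$ and $\E\tau=q_*$. By \eqref{eq:QE},
$\Lambda Q_{m'\ell}-E_{m'\ell}=(\Lambda-a)Q_{m'\ell}-\chi s$. As
$\sum_\ell\omega_\ell=0$, the cases $m=m'$ and $m\neq m'$ of \eqref{eq:specward}
are equivalent to
\[\rho-\chi=\chi(\Lambda-a)\rho,\qquad
\tau-q_*=\chi(\Lambda-a)\tau+\big(q_*(\Lambda-a)-\chi s\big)\rho.\]
The first equation is $(z-\Lambda)\rho=1$. Hence $\Lambda<z$ almost surely, and
$\chi=\E[(z-\Lambda)^{-1}]$. Substituting $1+(\Lambda-a)\rho=\rho/\chi$ in the
second equation gives
\[\tau=\big(q_*/\chi^2-s\big)\,(z-\Lambda)^{-2}.\]
If $\E[(z-\Lambda)^{-2}]<\infty$, taking expectations gives the formula for $s$.
Otherwise, the integrability of $\tau$ forces $s=q_*/\chi^2$, which is again the
stated formula.
\end{proof}

\section{Replica-symmetric overlaps and free energy}\label{sec:free}

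\begin{proof}[Proof of Theorem \ref{thm:rs}(a)]
Lemma \ref{lem:limits} gives the limits $v_*,q_*$. By \eqref{eq:alpha}, the series
$\cR$ converges absolutely on $|x|\le\chi+\eps/2$, and $|\cR(\chi)|<\alpha$. By
Lemma \ref{lem:spec}, $G$ is analytic on $(z,\infty)$ with values in $(0,\chi)$.
The second identity of \eqref{eq:Rdef} therefore extends to all $w>z$. Together
with its derivative, it gives
\[\cR(G(w))=w-\frac1{G(w)},\qquad\cR'(G(w))=\frac1{G(w)^2}+\frac1{G'(w)}.\]
Let $w\downarrow z$. By monotone convergence and Lemma \ref{lem:spec},
\begin{equation}\label{eq:as}
a=\cR(\chi),\qquad s=q_*\cR'(\chi).
\end{equation}
Lemma \ref{lem:site} now shows that $q_*\cR'(\chi)\ge0$, and that the
$\sigma^\ell$ are conditionally i.i.d.\ with density proportional to $e^{W_\xi}$.
This gives the equations for $v_*=\E(\sigma^1)^2$ and
$q_*=\E[\sigma^1\sigma^2]$. The convergence in Lemma \ref{lem:limits} gives the
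limit for $\psi$, and also
$\frac1n\langle\bsigma^\top\X\bsigma\rangle\to E_{11}=av_*+\chi s$.
\end{proof}

For part (b), we must integrate along a curve of critical points that is only
known to be continuous. We use the trapezoid rule on the following partitions.

\begin{lemma}\label{lem:partition}
Let $x:[0,1]\to\R^2$ be continuous. For each $\eps>0$ there is a partition
$0=\beta_0<\dots<\beta_N=1$ with $\beta_{j+1}-\beta_j\le\eps$ and
$\|x(\beta_{j+1})-x(\beta_j)\|_\infty\le\eps$, such that $N=o(\eps^{-3})$ as
$\eps\to0$.
\end{lemma}

\begin{proof}
Tile $\R^3$ by closed cubes of side $\eps$. If $\varpi$ is the modulus of
continuity of $x$, the graph of $x$ meets at most
$C\eps^{-1}(2+\varpi(\eps)/\eps)^2=o(\eps^{-3})$ cubes. Given $\beta_j<1$, let
$\beta_{j+1}$ be the largest $\beta$ for which $(\beta,x(\beta))$ shares a cube
with $(\beta_j,x(\beta_j))$. By continuity, $\beta_{j+1}>\beta_j$. By maximality,
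two selected points can share a cube only if they are consecutive. Each cube thus
contains at most two of them, and the construction reaches $1$ in $o(\eps^{-3})$
steps.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rs}(b)]
Apply part (a) to $\beta\X$, whose R-transform is $\beta\cR(\beta x)$. Write
$v(\beta),\chi(\beta),a(\beta),s(\beta)$ for the resulting values of
$v_*,\chi,a,s$, and $\mu_\beta$ for the Gibbs measure.\\

{\bf Step 1 (continuity):} Drive the dynamics for $\beta$ and $\beta'$ by the same
Brownian motion. Gr\"onwall's inequality and Assumption \ref{as:mix} give, for
each $t$, almost surely
\[\limsup_{n\to\infty}n^{-1/2}\,W_2(\mu_\beta,\mu_{\beta'})
\le2\delta(t)+C_t|\beta-\beta'|.\]
Both $\sqrt{v_n}$ and $\sqrt{q_n}=n^{-1/2}\|\langle\bsigma\rangle\|_2$ are
$1$-Lipschitz in the measure for the distance $n^{-1/2}W_2$. Since
$\delta(t)\to0$, the functions $v(\beta)$ and $\chi(\beta)$ are continuous.\\

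{\bf Step 2 (the functional):} Define
\begin{align*}
K(a,\zeta)&=\log\int e^{-U(x)+ax^2/2+\zeta x}\,\d x,\\
\Gamma(\beta,v,\chi)&=\int_0^{\beta\chi}\cR(x)\,\d x+\beta(v-\chi)\cR(\beta\chi),\\
\Psi(\beta,v,\chi,a,s)&=\E K(a,\sqrt s\,\xi)
+\tfrac12\big(\Gamma(\beta,v,\chi)-av-s\chi\big).
\end{align*}
By \eqref{eq:alpha}, $\Gamma$ is analytic near the curve
$(\beta,v(\beta),\chi(\beta))$, and $a(\beta)<\alpha$.

For $a$ in a compact subset of $(-\infty,\alpha)$, we have
$x(U'(x)-ax-\zeta)\ge cx^2-C(1+\zeta^2)$. Integration by parts then shows that
each moment of the density in $K$ grows at most polynomially in $\zeta$. So do
the derivatives of $K$, which are cumulants. Gaussian integration by parts gives
$\partial_s\E K(a,\sqrt s\,\xi)=\frac12\E\,\partial_\zeta^2K(a,\sqrt s\,\xi)$.
Iterating, $\E K(a,\sqrt s\,\xi)$ is smooth on
$(-\infty,\alpha)\times[0,\infty)$, up to and including $s=0$.

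Let $p(\beta)=(\beta,v(\beta),\chi(\beta),a(\beta),s(\beta))$. Along this curve,
the equations for $v_*$ and $q_*$ say that $\partial_a\Psi=\partial_s\Psi=0$.
Equation \eqref{eq:as} says that
$(a,s)=(\partial_v\Gamma,\partial_\chi\Gamma)$, that is,
$\partial_v\Psi=\partial_\chi\Psi=0$. The remaining derivative is
\[e(\beta):=\partial_\beta\Psi(p(\beta))
=\tfrac12\big(v\,\cR(\beta\chi)+\beta(v-\chi)\chi\,\cR'(\beta\chi)\big).\]
By part (a), for each $\beta>0$ this is the almost-sure limit of
$\frac1n\partial_\beta\log\cZ_\beta
=\frac1{2n}\langle\bsigma^\top\X\bsigma\rangle_\beta$. The latter is uniformly
bounded by \eqref{eq:moment}, and
$\frac1n\log\cZ_0=\log\int e^{-U}=\Psi(p(0))$. By Fubini's theorem and bounded
convergence, almost surely
\begin{equation}\label{eq:integrated}
\frac1n\log\cZ\to\Psi(p(0))+\int_0^1e(\beta)\,\d\beta.
\end{equation}

{\bf Step 3 (integration):} Take the partition of Lemma \ref{lem:partition} for
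$x(\beta)=(v(\beta),\chi(\beta))$. Since $(a,s)$ is a smooth function of
$(\beta,v,\chi)$, we have $\|p(\beta_{j+1})-p(\beta_j)\|_2\le C\eps$. For small
$\eps$, the segments joining consecutive points lie in a fixed compact set on
which $\Psi$ is $C^3$; they stay in $\{s\ge0\}$ by convexity. At each endpoint,
$\nabla\Psi=(e(\beta_j),0,0,0,0)$. The trapezoid rule along each segment gives
\[\Psi(p(\beta_{j+1}))-\Psi(p(\beta_j))
=\frac{e(\beta_j)+e(\beta_{j+1})}2\,(\beta_{j+1}-\beta_j)+O(\eps^3).\]
Sum over the $o(\eps^{-3})$ segments and let $\eps\to0$. As $e$ is continuous,
$\Psi(p(1))-\Psi(p(0))=\int_0^1e(\beta)\,\d\beta$. The limit in
\eqref{eq:integrated} is therefore $\Psi(p(1))$, which by \eqref{eq:as} is the
right side of \eqref{eq:free}.
\end{proof}

\end{document}
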